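\documentclass[oneside,12pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\mathcal T}}

\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Flat bundles and the braid groups]{On flat bundles and $K$-theory of the pure and full braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adem, Cohen and Cohen proved that for a homologically toroidal group, such as a pure braid group, every unitary representation has a trivial associated bundle, while an orthogonal representation has one exactly when it lifts to a spinor group. This theorem is extended to arbitrary Lie groups: a flat bundle over a homologically toroidal space is trivial exactly when its holonomy lifts to the universal cover of the identity component.

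The problem is then solved for all linear representations of the full braid group $B_n$. Complex and quaternionic representations always give trivial bundles. For real representations the spinor criterion fails once $n\ge 6$, and there is exactly one further obstruction, the class $w_4$. The subgroup of the reduced real $K$-theory of $BB_n$ coming from representations is $(\Z/2)^3$ for every $n\ge 6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected $CW$-complex and let $G$ be a Lie group. A homomorphism $\rho:\pi_1X\to G$ determines a flat principal $G$-bundle over $X$, classified by the composite $X\to B\pi_1X\to BG$. In the same way, a finite dimensional representation $V$ of $\pi_1X$ over $\R$, $\C$ or $\HH$ determines a vector bundle $\xi(V)$. The reduced classes of the real representations generate a subgroup $KO^0_{\rep}(X)$ of the real $K$-theory of $X$.

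This article decides when such bundles are topologically trivial in two settings. The first was introduced by Adem, D.~Cohen and F.~R.~Cohen \cite{ACC}.

\begin{defin}
The complex $X$ is \emph{homologically toroidal} if, for some finite bouquet of tori $\T$, there is a map $\T\to X$ which is split surjective on integral homology. A group is homologically toroidal if its classifying space is.
\end{defin}

All complements of complex hyperplane arrangements have this property \cite[Proposition 2.6]{ACC}, and hence so do the pure braid groups. By the main theorem of \cite{ACC}, a unitary representation of a homologically toroidal group gives a trivial bundle, and an orthogonal one does so precisely when it lifts to the spinor group. Representations in $GL(m,\R)$ and $GL(m,\C)$ are left open in the last section of that paper. The first result here removes every restriction on the structure group.

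\begin{thm}\label{thm:Lie}
Let $X$ be homologically toroidal, let $G$ be any finite dimensional Lie group, and let $\widetilde G_0$ be the universal covering group of its identity component. The following are equivalent for a homomorphism $\rho:\pi_1X\to G$.
\begin{enumerate}
\item The associated principal $G$-bundle is trivial.
\item This bundle is trivial over the $2$-skeleton of $X$.
\item The homomorphism $\rho$ factors through $\widetilde G_0\to G$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:GL}
Over a homologically toroidal space, every flat complex or quaternionic vector bundle is trivial, and a flat real vector bundle is trivial if and only if $w_1=w_2=0$. No invariant metric is required.
\end{cor}

Several cases are known when $X$ is a torus. Auslander and Szczarba \cite{AS} classified flat real vector bundles over tori by $w_1$ and $w_2$. Compact connected groups with torsion free cohomology are covered by a result quoted in \cite[\S1]{LW}, and Chirvasitu \cite{Ch} treats $PGL(m,\C)$. In Theorem \ref{thm:Lie} the group may be exceptional, non-reductive or non-linear.

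The second setting is Artin's full braid group $B_n$, with standard generators $\sigma_1,\dots,\sigma_{n-1}$. For $n\ge4$ its homology has torsion, so it is not homologically toroidal. It is shown in \cite[Proposition 1.7]{ACC} that the Burau representations, and for $n>6$ the irreducible complex representations of dimension less than $n$, vanish in reduced complex $K$-theory. The results below apply to all representations, and to the bundles themselves. The answer depends on the following integers.

\begin{defin}\label{def:d}
Let $V$ be a real representation of $B_n$. Let $N_i\subset V$ be the sum of the generalized eigenspaces of $\sigma_i$ for negative real eigenvalues. Put $d_0(V)=\dim V$ and
\[
d_j(V)=\dim\,(N_1\cap N_3\cap\dots\cap N_{2j-1}),\qquad 1\le j\le n/2 .
\]
The \emph{parities} of $V$ are the residues mod $2$ of $d_1(V),\dots,d_s(V)$, where $s=\min(3,\lfloor n/2\rfloor)$.
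\end{defin}

\begin{thm}\label{thm:braid}
Let $V$ be a finite dimensional representation of $B_n$, $n\ge2$.
\begin{enumerate}
\item If $V$ is complex or quaternionic, then $\xi(V)$ is trivial.
\item If $V$ is real, the following are equivalent:
\begin{enumerate}
\item $\xi(V)$ is trivial;
\item $\xi(V)$ is stably trivial;
\item the classes $w_1$, $w_2$ and $w_4$ of $\xi(V)$ vanish;
\item the parities of $V$ vanish.
\end{enumerate}
\end{enumerate}
\end{thm}

The non-trivial bundles can be classified as well.

\begin{thm}\label{thm:class}
The parities define an isomorphism
\[
KO^0_{\rep}(BB_n)\cong(\Z/2)^s,\qquad s=\min(3,\lfloor n/2\rfloor).
\]
A basis is given by the exterior powers $\Lambda^k\R^n$, $1\le k\le s$, of the permutation representation. If $n\ge7$ or $m\ge n$, two real representations of dimension $m$ have isomorphic bundles if and only if they have the same parities.
\end{thm}

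In particular, the spinor criterion holds for $B_n$ exactly when $n\le5$. The representation $\Lambda^3\R^6$ of $B_6$ lifts to $Spin(20)$, yet its bundle is not even stably trivial; see Example \ref{exm:spin}.

The main step toward Theorems \ref{thm:braid} and \ref{thm:class} is Proposition \ref{prop:inj}. It implies that, at the prime $2$, real and quaternionic $K$-theory classes of $B_n$ are detected on the subgroup $B_2\times B_{n-2}$. On that subgroup a representation splits according to the eigenvalues of $\sigma_1$, and an induction becomes possible. The proof rests on the classical stable decomposition of $BB_n$ into Brown--Gitler spectra \cite{Sn,BP,CMM}. Related calculations of the $K$-homology of these spectra, and of $\Omega^2S^3$, are due to Pearson \cite{P} and Yamaguchi \cite{Y}; what is needed here is proved directly. The role of $\sigma_1,\sigma_3,\dots$ parallels that of commuting transpositions in Serre's description of the Witt invariants of the symmetric groups \cite{GMS}.

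\section{On flat principal bundles over tori}\label{sec:tori}

The goal of this section is the case of Theorem \ref{thm:Lie} in which $X$ is the torus $T^k=B\Z^k$. Simply connected groups are understood to be connected.

Two observations are used repeatedly. Homomorphisms joined by a path of homomorphisms have isomorphic bundles. Also, if the image of $\rho:\Z^k\to G$ is generated by $r$ elements, then $\rho$ factors through a homomorphism $\Z^r\to G$ with the same image, so its bundle is pulled back from $T^r$.

The first lemma is a weak form of a retraction theorem which Pettet and Souto \cite{PS} proved for reductive algebraic groups. Here the centre may be infinite.

\begin{lem}\label{lem:compact}
Let $G$ be simply connected and semisimple. Any homomorphism $\Z^k\to G$ can be deformed into a subgroup $K\cong\R^a\times K_1\times\dots\times K_b$, where each $K_i$ is compact, simple and simply connected.
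\end{lem}

\begin{proof}
For $g\in G$, write $\Ad g=e\cdot\exp(\ad H)\exp(\ad N)$ as a product of commuting elliptic, hyperbolic and unipotent parts, with $H$ and $N$ in the Lie algebra of $G$ \cite[\S2]{Ko}. Both $\ad H$ and $\ad N$ are polynomials in $\Ad g$. Since $\ad$ is injective, the centralizer of $g$ fixes $H$ and $N$. So the path $g\exp(-t(H+N))$, $0\le t\le1$, commutes with this centralizer, and it ends at an element with elliptic adjoint action.

Apply this to the images of the $k$ generators, one after another. The resulting homomorphism has relatively compact image in $\Ad G$. It therefore takes values in the preimage $K$ of a maximal compact subgroup of $\Ad G$. The quotient $G/K$ is contractible, so $K$ is simply connected. As its Lie algebra is compact, $K$ has the stated form.
\end{proof}

\begin{lem}\label{lem:lift}
Let $Y$ be a connected complex with $H_1(Y;\Z)$ free, and let $m\ge3$. A principal $Spin(m)$-bundle over $Y$ is trivial if its associated $m$-plane bundle is.
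\end{lem}

\begin{proof}
An oriented orthonormal frame reduces the structure group to $\{\pm1\}$. Every double cover of $Y$ is pulled back from a circle, and $Spin(m)$-bundles over a circle are trivial.
\end{proof}

Given Lemma \ref{lem:lift}, the next statement follows from \cite{AS} or \cite{ACC}. A short direct proof is included.

\begin{lem}\label{lem:spin}
Every homomorphism $\rho:\Z^k\to Spin(m)$, $m\ge3$, has a trivial bundle.
\end{lem}

\begin{proof}
The induced representation on $\R^m$ is an orthogonal sum of lines and of planes on which $\Z^k$ acts by rotations. Shrink the rotation angles to zero. This path lifts to a path of homomorphisms to $Spin(m)$, because commutators of lifts vary continuously in $\{\pm1\}$. So assume that the image $C$ in $SO(m)$ is diagonal, and regard $C$ as a subspace of $\F_2^m$, whose elements are subsets $I\subset\{1,\dots,m\}$ of even size.

In the Clifford algebra, lifts of $I$ and $J$ have commutator $(-1)^{|I\cap J|}$. Hence $C\subset C^\perp$, and $r=\dim C\le m/2$. Choose a basis $I_1,\dots,I_r$. The $m$-plane bundle is pulled back from the flat bundle $\xi$ over $T^r$ with these holonomies. Let $1+y_a\in KO^0(T^r)$ be the class of the M\"obius bundle on the $a$-th circle. Then $2y_a=0$. A product of three distinct $y_a$ is pulled back from $\widetilde{KO}{}^0(S^3)=0$. Therefore
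\[
[\xi]-m=\sum_{i=1}^m\Bigl(\,\prod_{a:\,i\in I_a}(1+y_a)-1\Bigr)
=\sum_a|I_a|\,y_a+\sum_{a<b}|I_a\cap I_b|\,y_ay_b=0 .
\]
Since $m>r$, the bundle $\xi$ is trivial. Now apply Lemma \ref{lem:lift}.
\end{proof}

\begin{lem}\label{lem:exc}
If $G$ is compact, simply connected and of exceptional type, then every homomorphism $\Z^k\to G$ has a trivial bundle.
\end{lem}

\begin{proof}
Two facts are needed. An elementary abelian $p$-subgroup of $G$ has rank at most $\ell+1$, where $\ell$ is the rank of $G$ \cite{CS}. The group $G$ is $2$-connected, $\pi_3G=\Z$, and $\pi_iG=0$ for $3<i<N$, with $N$ as in the table \cite{Mim}.
\[
\begin{array}{c|ccccc}
G&G_2&F_4&E_6&E_7&E_8\\ \hline
\ell+1&3&5&7&8&9\\
N&6&8&9&11&15
\end{array}
\]

The closure of the image is the product of a torus and a finite abelian group. After contracting the torus coordinates of the generators, the image is a finite abelian group $A$. By the first fact, $A$ is generated by $r\le\ell+1\le N$ elements, so it may be assumed that $k=r$. By the second, the only obstruction to triviality lies in $H^4(T^r;\Z)$. It is pulled back from the finite group $H^4(BA;\Z)$, and so it is zero.
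\end{proof}

\begin{prop}\label{prop:tori}
If $G$ is any simply connected Lie group, then every homomorphism $\Z^k\to G$ has a trivial bundle.
\end{prop}

\begin{proof}
The radical $R$ of $G$ is contractible, and $G/R$ is simply connected. Thus $BG\to B(G/R)$ is a homotopy equivalence, and $G$ may be assumed semisimple. By Lemma \ref{lem:compact} it may be assumed compact and simple. An abelian subgroup of $SU(m)$ or $Sp(m)$ lies in a maximal torus, so in these cases the homomorphism deforms to the trivial one. Lemmas \ref{lem:spin} and \ref{lem:exc} cover the remaining groups.
\end{proof}

\section{Flat bundles over homologically toroidal spaces}

Theorem \ref{thm:Lie} and its corollary are proved in this section. The passage from tori to $X$ is the mapping cone argument of \cite[Lemma 4.2]{ACC}, arranged so that $\pi_1\T\to\pi_1X$ need not be onto.

\begin{lem}\label{lem:cone}
Let $\T$ be a finite bouquet of tori, let $g:\T\to X$ be split surjective on integral homology, and let $Y$ be simply connected. If $f:X\to Y$ is a map with $fg$ null-homotopic, then $f$ is null-homotopic.
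\end{lem}

\begin{proof}
The map $f$ extends over the mapping cone $C$ of $g$. The map $C\to\Sigma\T$ embeds the integral homology of $C$ as a direct summand, and $\Sigma\T$ is equivalent to a bouquet of spheres of dimension at least $2$. A projection onto this summand is therefore realized by a map $\Sigma\T\to W$ to another such bouquet. The composite $C\to W$ is a homology isomorphism. As $Y$ is simply connected, obstruction theory extends $C\to Y$ over $W$ up to homotopy. Thus $f$ factors through $X\to C\to\Sigma\T$, which is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
Assume (3). The resulting map $X\to B\widetilde G_0$ is null-homotopic on each torus of $\T$ by Proposition \ref{prop:tori}. Its target is simply connected, so it is null-homotopic on $\T$, and hence on $X$ by Lemma \ref{lem:cone}. This gives (1), and (1) implies (2).

Assume (2). A trivialization is a map $\phi$ from the universal cover of the $2$-skeleton to $G$ such that $\phi(\gamma x)=\rho(\gamma)\phi(x)$. After a right translation, $\phi$ takes values in the identity component, and it lifts to a map $\tilde\phi$ with values in $\widetilde G_0$. The element $\tilde\phi(\gamma x)\tilde\phi(x)^{-1}$ lies in the discrete fibre over $\rho(\gamma)$, so it is independent of $x$. It defines a homomorphism lifting $\rho$.
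\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GL}]
Only the $2$-skeleton has to be examined. There is no obstruction there in the quaternionic case. In the complex case the obstruction $c_1$ is a torsion class in the torsion free group $H^2(X;\Z)$. For real bundles of rank other than $2$, the obstructions are $w_1$ and $w_2$. For oriented flat plane bundles the obstruction is the Euler class. It vanishes on every $2$-torus by Milnor's inequality \cite{Mil}, and $2$-tori detect $H^2(X;\Z)$.
\end{proof}

\section{A stable decomposition for the full braid groups}\label{sec:split}

This section recalls known splittings \cite{Sn,BP,CMM}, in a form which keeps track of products. Here and in the next section, spectra and their $K$-groups are localized at $2$, and homology has coefficients in $\F_2$ unless others are shown.

Let $\mathcal C$ be the little squares operad, and let $X_n=\mathcal C(n)/\Sigma_n$. This is a model for $BB_n$. For $n\ge1$ it is homotopy equivalent to the space of monic complex polynomials of degree $n$ with distinct roots, and to a finite complex of dimension $n-1$. For a spectrum $Y$, put $D_jY=\mathcal C(j)_+\wedge_{\Sigma_j}Y^{\wedge j}$. Its homology classes are said to have \emph{weight} $j$.

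The homology of a $\mathcal C$-algebra carries a product and an operation $Q:H_q\to H_{2q+1}$. The following calculations can be found in F.~Cohen's memoir \cite{C}.
\begin{enumerate}
\item[(H1)] $H_*(\coprod_nX_n)=\F_2[x_0,x_1,\dots]$, where $x_i\in H_{2^i-1}(X_{2^i})$ and $x_{i+1}=Qx_i$.
\item[(H2)] For $q=1,3$, both $\bigoplus_jH_*(D_jS^q)$ and $H_*(\Omega^2S^{q+2})$ are polynomial algebras on $u,Qu,QQu,\dots$, where $u$ is the class of $S^q$. In the loop space these generators are primitive.
\item[(H3)] For $q=1$, call these generators $x_1,x_2,\dots$ as well, so that $x_i$ has weight $2^{i-1}$. The dual Steenrod operations satisfy $Sq^1_*x_1=0$, $Sq^1_*x_{i+1}=x_i^2$ and $Sq^2_*x_i=0$ for $i\ge1$.
\end{enumerate}

If $Z$ is a $\mathcal C$-space, any stable map $S^q\to\Sigma^\infty Z_+$ extends to a map of $\mathcal C$-algebras $\bigvee_jD_jS^q\to\Sigma^\infty Z_+$, since the source is the free algebra \cite[Chapter VII]{LMS}. The extension preserves products and the operation $Q$. For the bottom cell of $Z=\Omega^2S^{q+2}$ it is an equivalence by (H2). This is Snaith's splitting.

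Write $D_j=D_jS^1$, so that $D_0=S^0$ and $D_1=S^1$, and let
\[
\mu:S^1\wedge D_{j-1}\to D_j
\]
be the product map. Since $X_2\simeq S^1$, there is a canonical summand $\iota_1:S^1\to\Sigma^\infty X_{2+}$. Its extension consists of maps $\iota_j:D_j\to\Sigma^\infty X_{2j+}$ which satisfy
\begin{equation}\label{eq:mult}
\iota_j\circ\mu\simeq \kappa\circ(\iota_1\wedge\iota_{j-1}).
\end{equation}
Here $\kappa:X_2\times X_{2j-2}\to X_{2j}$ is induced by juxtaposition of braids.

\begin{lem}\label{lem:split}
The maps $\iota_j$, followed by the inclusions $B_{2j}\subset B_n$, give an equivalence
$\bigvee_{0\le j\le n/2}D_j\to\Sigma^\infty X_{n+}$.
\end{lem}

\begin{proof}
A monomial $z$ of weight $j$ is sent to $x_0^{n-2j}z$. By (H1), these elements form a basis of $H_*X_n$.
\end{proof}

\begin{lem}\label{lem:cofibre}
If $j$ is odd, then $\mu:\Sigma D_{j-1}\to D_j$ is an equivalence. If $j=2k>0$, its cofibre is $\Sigma^{2k}D_k$.
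\end{lem}

\begin{proof}
In homology, $\mu$ is multiplication by $x_1$. Every monomial of odd weight is divisible by $x_1$, which proves the first claim.

For the second, loop the $2$-local James fibration to obtain
$\Omega S^2\to\Omega^2S^3\xrightarrow{h}\Omega^2S^5$.
Comparing Poincar\'e series shows that its Serre spectral sequence collapses, so $h_*$ is onto. As $h_*$ is a map of Hopf algebras killing $x_1$, it carries the primitives $x_2,x_3,\dots$ to the unique non-zero primitives $u,Qu,\dots$ of the same odd degrees. Thus the component $D_{2k}\to D_kS^3$ of $\Sigma^\infty h_+$ is onto in homology, and its kernel is the image of $\mu_*$.

The map $\Sigma^\infty h_+$ is multiplicative, and it is null on $D_1$ because $\Omega^2S^5$ is $2$-connected. Hence the composite of this component with $\mu$ is null, and $D_kS^3$ is the cofibre of $\mu$. Finally, $D_kS^q$ is the Thom spectrum of $q\,\xi(\R^k)$ over $X_k$, and $2\,\xi(\R^k)$ is trivialized by the Vandermonde matrix \cite{CMM}. So $D_kS^3\simeq\Sigma^{2k}D_k$.
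\end{proof}

Put $M_k=D_{2k}$. Then $M_0=S^0$, and $M_1=S^2\cup_2e^3$ by (H3). Write $f=\mu\circ\Sigma\mu:\Sigma^2M_{k-1}\to M_k$. For $m\ge1$, the lemma provides cofibre sequences
\begin{gather}
\Sigma^2M_{2m-1}\xrightarrow{\ f\ }M_{2m}\longrightarrow\Sigma^{4m}M_m,\label{eq:even}\\
\Sigma^2M_{2m}\xrightarrow{\ f\ }M_{2m+1}\longrightarrow\Sigma^{4m+3}M_m.\label{eq:odd}
\end{gather}

\section{$K$-theory of the stable summands}\label{sec:K}

The aim of this section is to show that $\mu$ is injective on real and quaternionic $K$-theory. This will be deduced from the complex $K$-theory of the $M_k$ and the action on it of complex conjugation $\psi$. Let $\nu(k)$ be the exponent of $2$ in $k$.

\begin{lem}\label{lem:KU}
For $k\ge1$, the group $KU_1(M_k)$ is zero and $KU_0(M_k)$ is cyclic of order $2^{\nu(k)+1}$. For $k\ge2$, the map $f_*:KU_0(\Sigma^2M_{k-1})\to KU_0(M_k)$ is non-zero.
\end{lem}

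\begin{proof}
The homology of $\F_2[x_1,x_2,\dots]$ with respect to $Sq^1_*$ is spanned by $1$ and $x_1$. So the integral homology groups and the $K$-groups of $M_k$ are finite $2$-groups.

The first differential in the Atiyah--Hirzebruch spectral sequence for mod $2$ complex $K$-homology is the Milnor derivation $Sq^1_*Sq^2_*+Sq^2_*Sq^1_*$. By (H3) it kills $x_1$ and $x_2$, and sends $x_{i+2}$ to $x_i^4$. For an integer with binary expansion $l=\sum_{i\ge0}\epsilon_i2^i$, put
\[
e_l=\prod_{i\ge0}x_{i+1}^{2\epsilon_i},
\]
a monomial of weight $2l$ and even degree. The homology of the derivation has the basis $x_1^ax_2^be_l$, with $a,b\in\{0,1\}$ and $l\ge0$. In weight $2k$ this leaves only $e_k$ in even degree and $x_2e_{k-1}$ in odd degree. Hence $KU_0(M_k;\Z/2)$ has order at most $2$. By the universal coefficient theorem, $KU_0(M_k)\oplus KU_1(M_k)$ is cyclic.

Now proceed by induction, the case $k=1$ being clear. If $k=2m$, then \eqref{eq:even} gives $KU_1(M_k)=0$ and an exact sequence
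\begin{equation}\label{eq:ses}
0\to\Z/2\xrightarrow{\ f_*\ }KU_0(M_{2m})\to KU_0(\Sigma^{4m}M_m)\to0 .
\end{equation}
If $k=2m+1$, then \eqref{eq:odd} gives an exact sequence
\[
KU_0(\Sigma^{4m+2}M_m)\to KU_0(\Sigma^2M_{2m})\xrightarrow{\ f_*\ }KU_0(M_k)\to0,
\]
in which the kernel of the first map is $KU_1(M_k)$. The second group is twice as large as the first, so $KU_0(M_k)\ne0$. Cyclicity of the direct sum forces $KU_1(M_k)=0$, and then $KU_0(M_k)$ has order $2$.
\end{proof}

\begin{lem}\label{lem:psi}
For $k\ge1$, conjugation $\psi$ is the identity on $KU_0(M_k)$.
\end{lem}

\begin{proof}
Let $\psi$ act as multiplication by the integer $u_k$. Recall that $\psi$ is multiplicative and changes the sign of the Bott element. Hence \eqref{eq:ses} gives
\begin{equation}\label{eq:u}
u_{2k}\equiv u_k\pmod{2^{\nu(k)+1}}.
\end{equation}
Since $u_{2k}^2\equiv1\pmod{2^{\nu(k)+2}}$, it follows that $\psi=\pm1$ on $KU_0(M_k)$. There is nothing more to prove for odd $k$. For even $k$ the sign is found by induction.

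Let $k=2$. The spectrum $M_2$ has one cell in each of the dimensions $4,5,6,7$, corresponding to $x_1^4$, $x_1^2x_2$, $x_2^2$, $x_3$. Its integral homology is $\Z/2$ in degrees $4$ and $6$. The $5$-skeleton is $S^4\cup_2e^5$, whose fifth homotopy group is generated by $\eta$ on the bottom cell. Since $Sq^2_*x_2^2=x_1^4$, the $6$-cell is attached by this element. So $M_2$ contains $S^4\cup_\eta e^6=\Sigma^2\C P^2$.

Conjugation on $KU^0(\C P^2)=\Z[y]/(y^3)$ sends $y$ to $-y+y^2$. Dually, $KU_0(\Sigma^2\C P^2)$ has a basis $a,b$, with $a$ coming from the bottom cell, such that $\psi b=-b-a$. In $KU_0(M_2)=\Z/4$, the image of $b$ is a generator and the image of $a$ is $2b$. Thus $\psi b=-3b=b$ there.

Let $k=2+l$, with $l$ a positive multiple of $4$. By Lemma \ref{lem:KU} and its proof, for every $i\ge1$ the generator of $KU_0(M_i)/2=KU_0(M_i;\Z/2)$ is detected by $e_i$. The spectral sequence is multiplicative and $e_2e_l=e_k$. So the product
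\[
KU_0(M_2)\otimes KU_0(M_l)\to KU_0(M_k)
\]
is onto, and $\psi=1$ on the target.

Finally, let $k$ be divisible by $4$. Then $u_k\equiv u_{k/2}\equiv1\pmod4$ by \eqref{eq:u}, and again the sign is positive.
\end{proof}

Since the $K$-homology of $M_k$ is finite, there are natural isomorphisms
\[
KU^{q+1}(M_k)\cong KU^q(M_k;\Q/\Z)\cong\Hom(KU_q(M_k),\Q/\Z),
\]
and they commute with $\psi$. The two lemmas thus translate as follows.

\begin{cor}\label{cor:KU}
Let $k\ge1$, and let $i$ be divisible by $4$. The complex $K$-cohomology of $M_k$ vanishes in even degrees and is cyclic of order $2^{\nu(k)+1}$ in odd degrees. Conjugation acts by $+1$ on $KU^{i+1}(M_k)$ and by $-1$ on $KU^{i+1}(\Sigma^2M_k)$. For $k\ge2$, the map $f^*$ is non-zero on $KU^{i+1}(M_k)$.
\end{cor}

\begin{prop}\label{prop:inj}
If $j\ge1$ and $i$ is divisible by $4$, then
\[
\mu^*:KO^i(D_j)\to KO^i(S^1\wedge D_{j-1})
\]
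is injective.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cofibre}, it is enough to show that $f^*$ is injective on $KO^i(M_k)$ for $k\ge1$. For $k=1$, the cofibre of $f$ is $S^3$, and $KO^i(S^3)=0$. For $k\ge2$, use Bott's exact sequence
\[
KU^{q+1}(Y)\xrightarrow{\ r\ }KO^{q+1}(Y)\xrightarrow{\ \eta\ }KO^q(Y)\xrightarrow{\ c\ }KU^q(Y),
\]
together with the relations $cr=1+\psi$ and $\eta^3=0$.

Let $v\in KO^i(M_k)$ satisfy $f^*v=0$. Since $KU^i(M_k)=0$, there is an $x$ with $v=\eta x$. Then $\eta f^*x=0$, so $f^*x=rw$ for some $w\in KU^{i+1}(\Sigma^2M_{k-1})$. By Corollary \ref{cor:KU},
\[
f^*(cx)=(1+\psi)w=0 .
\]
As $f^*$ is non-zero on the cyclic $2$-group $KU^{i+1}(M_k)$, the element $cx$ is not a generator. So $cx=2u=c(ru)$ for some $u$, and $x=ru+\eta z$ for some $z\in KO^{i+2}(M_k)$. Since $KU^{i+2}(M_k)=0$, the element $z$ is of the form $\eta z'$. Therefore $v=\eta\,ru+\eta^3z'=0$.
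\end{proof}

\section{Stiefel--Whitney classes and $KO^0_{\rep}(BB_n)$}\label{sec:stable}

This section establishes the stable parts of Theorems \ref{thm:braid} and \ref{thm:class}. The complex case, which also disposes of the odd primes, follows quickly from a theorem of Deligne and may well be familiar to algebraic geometers.

\begin{lem}\label{lem:Deligne}
A flat complex vector bundle over the complement of an algebraic hypersurface in $\C^n$ is stably trivial. The reduced class of a flat real or quaternionic bundle over such a space is killed by $2$. In particular, both statements hold for $X_n$.
\end{lem}

\begin{proof}
Let $A$ be the polynomial ring, and let $\Delta\in A$ define the hypersurface. By \cite[II.5.9]{D}, every flat complex bundle on a smooth complex variety comes from an algebraic vector bundle. In the present case this is a finitely generated projective $A[1/\Delta]$-module $P$. Write $P=N[1/\Delta]$ with $N$ finitely generated over $A$. By the syzygy theorem $N$ has a finite free resolution. After inverting $\Delta$ the resolution splits, so $P$ is stably free.

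Passing from a real or quaternionic bundle to a complex one and back doubles its class. This proves the second statement.
\end{proof}

Let $V$ be a real or quaternionic representation of $B_n$. Its unreduced class $[V]$ lies in $KO^0(X_n)$ or in $KSp^0(X_n)=KO^4(X_n)$. For $0\le j\le n/2$, define
\[
v_j(V)=\iota_j^*[V|_{B_{2j}}],
\]
an element of $KO^0(D_j)$ or $KO^4(D_j)$, localized at $2$. By Lemmas \ref{lem:split} and \ref{lem:Deligne}, the $v_j(V)$ determine $[V]$.

Let $V_-$ be the subspace $N_1$ of Definition \ref{def:d}, formed with the underlying real vector space, and let $V_+$ be the complementary sum of primary components of $\sigma_1$. Both are representations of $B_{n-2}=\langle\sigma_3,\dots,\sigma_{n-1}\rangle$ over the same scalars as $V$. For real $V$ one has $d_{j-1}(V_-)=d_j(V)$. Let $L$ denote the real sign representation, and identify $\eta$ with $\iota_1^*[L]\in KO^0(S^1)$.

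\begin{lem}\label{lem:rec}
For $1\le j\le n/2$, one has $\mu^*v_j(V)=\eta\times v_{j-1}(V_-)$.
\end{lem}

\begin{proof}
Replace $\sigma_1$ by $(1-t)\sigma_1+t$ on $V_+$, and by $(1-t)\sigma_1-t$ on $V_-$, for $0\le t\le1$. These operators are invertible and commute with $B_{n-2}$. Hence
\begin{equation}\label{eq:pm}
\xi(V)|_{X_2\times X_{n-2}}\cong\bigl(1\boxtimes\xi(V_+)\bigr)\oplus\bigl(\xi(L)\boxtimes\xi(V_-)\bigr).
\end{equation}
Since $\iota_1^*(1)=0$, the claim follows from \eqref{eq:mult}.
\end{proof}

\begin{prop}\label{prop:stable}
\ \begin{enumerate}
\item If $V$ is quaternionic, then $v_j(V)=0$ for $j\ge1$. Thus $\xi(V)$ is stably trivial.
\item If $V$ is real, then $v_j(V)=d_j(V)\,\gamma_j$, where $\gamma_j=v_j(L)$. The classes $\gamma_1,\gamma_2,\gamma_3$ have order $2$, and $\gamma_j=0$ for $j\ge4$. Thus two real representations have the same reduced class if and only if they have the same parities.
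\end{enumerate}
\end{prop}

\begin{proof}
In the quaternionic case, $v_1(V)$ lies in $KO^4(S^1)=0$. Lemma \ref{lem:rec} and Proposition \ref{prop:inj} then give (1) by induction on $j$, taken over all representations at once.

In the real case, the formula holds for $j=0$. Since $L_-=L$, Lemma \ref{lem:rec} gives $\mu^*\gamma_j=\eta\times\gamma_{j-1}$. Inductively,
\[
\mu^*v_j(V)=d_{j-1}(V_-)\,\eta\times\gamma_{j-1}=\mu^*\bigl(d_j(V)\,\gamma_j\bigr),
\]
and the formula follows because $\mu^*$ is injective. For the same reason $2\gamma_j=0$ for $j\ge1$.

Now $\gamma_1=\eta$ and $\mu^*\gamma_2=\eta^2$ are non-zero. Since $KU^0(D_2)=0$, Bott's sequence shows that multiplication by $\eta$ is injective on $KO^0(D_2)$, so $\gamma_3\ne0$. On the other hand,
\[
KO^0(S^1\wedge D_3)=KO^0(S^4\cup_2e^5)=0,
\]
because $\pi_5KO=0$ and $\pi_4KO$ is torsion free. Hence $\gamma_4=0$, and then $\gamma_j=0$ for all larger $j$.
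\end{proof}

The following groups were computed by Arnol'd \cite{Ar}:
\begin{equation}\label{eq:Arnold}
H^2(X_n;\Z)=0,\qquad H^4(X_n;\Z)=0\ \text{ for } n\le5,\qquad H^4(X_6;\Z)=\Z/2 .
\end{equation}

\begin{cor}\label{cor:SW}
Conditions \textup{(b), (c), (d)} of Theorem \ref{thm:braid} are equivalent, and the first two assertions of Theorem \ref{thm:class} hold.
\end{cor}

\begin{proof}
Proposition \ref{prop:stable} shows that (b) and (d) are equivalent, and (b) implies (c). Assume (c), and restrict to $X_l$, where $l=\min(n,6)$. This does not change the parities. The bundle is Spin and $X_l$ has dimension at most $5$. So the only obstruction to stable triviality is $\frac12p_1\in H^4(X_l;\Z)$, which reduces mod $2$ to $w_4$. By \eqref{eq:Arnold}, reduction mod $2$ is injective on this group. Hence the restriction is stably trivial, and (d) holds.

The $(-1)$-eigenspaces of $\sigma_1,\sigma_3,\dots$ on $\R^n$ are mutually orthogonal lines. Therefore
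\begin{equation}\label{eq:ext}
d_j(\Lambda^k\R^n)=\binom{n-j}{k-j},
\end{equation}
which is $1$ for $j=k$ and $0$ for $j>k$. So the parities of $\Lambda^1\R^n,\dots,\Lambda^s\R^n$ form a basis of $(\Z/2)^s$.
\end{proof}

\begin{exm}\label{exm:spin}
For $n\ge6$, some sum $V$ of exterior powers of $\R^n$ has parities $(0,0,1)$. For $n=6$ one may take $V=\Lambda^3\R^6$, since \eqref{eq:ext} gives $(d_1,d_2,d_3)=(10,4,1)$. The bundle $\xi(V)$ is stably trivial over $X_4$. By (H1), restriction to $X_4$ is injective on mod $2$ cohomology in degrees at most $2$. So $w_1=w_2=0$, and the orthogonal representation $V$ lifts to the spinor group. Nevertheless $w_4\ne0$, by Corollary \ref{cor:SW}.
\end{exm}

\section{The Burau representation and bundles of low rank}

It remains to pass from stable classes to bundles. Since $X_n$ has dimension $n-1$, stably isomorphic bundles of rank $m$ over it are isomorphic provided that
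\begin{equation}\label{eq:range}
m\ge n\ \text{ over }\R,\qquad 2m\ge n-1\ \text{ over }\C,\qquad 4m+2\ge n-1\ \text{ over }\HH .
\end{equation}
The next two propositions deal with the other ranks. Together with Section \ref{sec:stable}, they complete the proofs of Theorems \ref{thm:braid} and \ref{thm:class}.

For $n\ge7$, Formanek's classification \cite[Theorem 23]{F} is available. Let $\chi_y$ be the character sending each $\sigma_i$ to $y$. The reduced Burau representation at $t\ne0$ has dimension $n-1$, and $\sigma_1$ has eigenvalues $-t,1,\dots,1$ on it. It is irreducible unless $1+t+\dots+t^{n-1}=0$. In that case its composition factors are the trivial character and an irreducible representation of dimension $n-2$. In either case, let $b_t$ denote the composition factor of dimension at least $n-2$. Formanek's theorem says that every irreducible complex representation of dimension $m$, with $2\le m\le n-1$, is isomorphic to some $\chi_y\otimes b_t$.

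\begin{prop}\label{prop:large}
Let $n\ge7$. Then $\xi(V)$ is trivial for every complex or quaternionic representation $V$ of $B_n$. For real $V$, the bundle $\xi(V)$ is determined by the dimension and the parities of $V$.
\end{prop}

\begin{proof}
Exact sequences of topological vector bundles split, so $V$ may be assumed semisimple. By Section \ref{sec:stable}, its dimension $m$ may be assumed to lie outside the range \eqref{eq:range}.

If $V$ is complex or quaternionic, its complex dimension is then less than $n-2$. So it is a sum of complex characters, and the representation factors through the abelianization $\Z$. The bundle is pulled back from a circle and is trivial.

Let $V$ be real, with $m\le n-1$, and let $\varepsilon$ be the trivial line bundle. The claim is that $\xi(V)$ occurs in the following table, the last two columns being possible only for $m=n-1$.
\[
\begin{array}{c|cccc}
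\text{bundle}&\varepsilon^m&\xi(L)\oplus\varepsilon^{m-1}&\xi(b_1)&\xi(L\otimes b_1)\\ \hline
(d_1,d_2,d_3)&(0,0,0)&(1,1,1)&(1,0,0)&(n-2,n-3,n-4)
\end{array}
\]
Here $b_1$ is the reduced permutation representation. The four triples are distinct mod $2$, and the parities depend only on the bundle. So the claim implies the proposition.

A bundle pulled back from the circle $B\Z$ occurs in one of the first two columns. Thus assume that $V$ has non-abelian image. Since $2(n-2)>n-1$, its complexification has exactly one constituent of dimension greater than one. Hence $V$ is the sum of an absolutely irreducible representation $U$ and at most one real character, and $U\otimes\C\cong\chi_y\otimes b_t$. The only repeated eigenvalue of $\sigma_1$ on $U\otimes\C$ is $y$, so $y$ is real, and then so is $t$. Real representations with isomorphic complexifications are isomorphic, so $U\cong\chi_y\otimes b_t$ over $\R$. Deform $y$ to $\pm1$.

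If $t>0$, then $V=U$ has dimension $n-1$. Deforming $t$ to $1$ leads to one of the last two columns.

Suppose that $t<0$. If $t\ne-1$, then $b_t$ is the whole reduced Burau representation, which can be deformed to $t=-1$. So in all cases $\xi(b_t)$ is $\xi(b_{-1})$ or $\xi(b_{-1})\oplus\varepsilon$. It is classical that $b_{-1}$ is the monodromy on the first real cohomology of the compact hyperelliptic curves $w^2=p(z)$, where $p$ runs over the monic polynomials of degree $n$ with distinct roots; see \cite{AC}. The real and imaginary parts of the holomorphic forms
\[
z^i\,dz/w,\qquad 0\le i<\lfloor (n-1)/2\rfloor,
\]
trivialize this bundle. Hence $\xi(V)$ is a sum of copies of $\varepsilon$ and $\xi(L)$, and it occurs in one of the first two columns.
\end{proof}

\begin{prop}\label{prop:small}
Let $n\le6$, and let $V$ be a real, complex or quaternionic representation of $B_n$. If $\xi(V)$ is stably trivial, then it is trivial.
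\end{prop}

\begin{proof}
The complex $X_n$ has dimension at most $5$, and $H^5(X_n;\Z/2)=0$ by (H1). All quaternionic bundles, and complex bundles of rank $m\ge3$, lie in the range \eqref{eq:range}. Complex line bundles and oriented real bundles of rank at most $2$ are trivial, because $H^2(X_n;\Z)=0$. A stably trivial complex bundle of rank $2$ has structure group $SU(2)$ and $c_2=0$. The only other obstruction lies in $H^5(X_n;\pi_4SU(2))=0$.

This leaves real $V$ of dimension $m\ge3$. Choose a Spin structure. The group $Spin(m)$ is $2$-connected, its third homotopy group is free abelian, and its fourth is an elementary abelian $2$-group. So the only obstruction to trivializing the $Spin(m)$-bundle lies in $H^4(X_n;\pi_3Spin(m))$. By \eqref{eq:Arnold}, this settles the cases $n\le5$.

Let $n=6$. The group $H^4(X_6;\Z)$ injects into mod $2$ cohomology, and $H_4(X_6;\F_2)$ is spanned by the class $x_1x_2$, which comes from $X_2\times X_4$. Hence the obstruction is detected on $X_2\times X_4$.

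By Proposition \ref{prop:stable}, the integers $d_1(V),d_2(V),d_3(V)$ are even. So $V_-$ has even dimension and $\xi(V_-)$ is stably trivial over $X_4$. Its complement $\xi(V_+)$ is then stably trivial too, and both are trivial by the case $n=4$. Twice the M\"obius bundle is trivial, so \eqref{eq:pm} shows that $\xi(V)$ is trivial over $X_2\times X_4$. By Lemma \ref{lem:lift}, the $Spin(m)$-bundle is trivial there as well, and the obstruction vanishes.
\end{proof}

\section{Final remarks}

The triviality in Theorem \ref{thm:braid} is not due to a shortage of bundles. By Lemma \ref{lem:split}, Lemma \ref{lem:cofibre} and Corollary \ref{cor:KU}, the $2$-primary part of the reduced complex $K$-theory of $BB_n$ is
\[
\bigoplus_{1\le k\le (n-2)/4}\Z/2^{\nu(k)+1}.
\]
Its rank and exponent grow without bound, but none of its non-zero elements comes from a representation.

Some restriction on $n$ and $m$ is needed in the last assertion of Theorem \ref{thm:class}. For $n=3$, the bundles $\xi(b_1)$ and $\xi(L)\oplus\varepsilon$ have the same rank and the same parity. They are not isomorphic, since $\xi(b_1)$ has no nowhere vanishing section when $n$ is a prime power \cite{BZ}.

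Finally, flat bundles over the pure braid groups are trivial as soon as they are trivial over the $2$-skeleton, whatever the Lie group. For the full braid groups, Theorem \ref{thm:braid} gives the same statement for vector bundles, with the $4$-skeleton in place of the $2$-skeleton. Whether the $4$-skeleton suffices for every Lie group is not decided here.

\end{document}
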